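\documentclass[letterpaper,11pt]{article}
\usepackage[hmargin=3cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gd}{\Gamma^\#}
\newcommand{\Fhat}{\widehat{\mathcal F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\title{Asymptotics for Fermi curves: non-zero magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all complex Fermi curves of smooth periodic Schr\"odinger
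operators in the plane whose magnetic field has non-zero integer flux. The
fields may be arbitrarily large. These curves are exactly the zero sets of the
real Fourier series whose coefficients are a fixed Gaussian times a rapidly
decreasing sequence, and each of them occurs with any prescribed magnetic field
of flux one. In particular, every compact Riemann surface with an
antiholomorphic involution arises from a Fermi curve of the Landau Hamiltonian
with a smooth periodic potential.
\end{abstract}

\section{Introduction}

The complex Fermi curve of a periodic Schr\"odinger operator in the plane lists
the multipliers of all Bloch solutions at one energy. Without magnetic field its
shape at infinity is known from the work of Krichever~\cite{Kr} and of Feldman,
Kn\"orrer and Trubowitz~\cite{FKT}: it looks like two complex lines joined by
thin handles. De Oliveira~\cite{dO} showed that a small periodic magnetic
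potential preserves this picture, and asked about large ones. A periodic
magnetic potential of any size, however, has zero flux through a period cell. It
cannot describe a crystal placed in a uniform field. In this paper we treat
non-zero flux, with no smallness assumption, and we characterize the curves that
occur.

The answer has two consequences that set this case apart from zero flux. First,
Fermi curves are subject only to a reality condition and a growth condition.
They can be algebraic of any genus, they can have any number of components, and
the bottom of the spectrum can be attained on any real algebraic subset of the
Brillouin zone. Secondly, for flux one the curve nearly determines the electric
potential, whereas for zero flux a curve typically carries an
infinite-dimensional family of potentials~\cite{Kr}.

Operators with a Fermi curve of finite genus were introduced by Dubrovin,
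Krichever and Novikov~\cite{DKN}. Their construction produces zero flux, and
Grinevich, Mironov and Novikov~\cite{GMN} point out that no algebro-geometric
operators with non-zero flux were known. For non-zero flux, Dubrovin and
Novikov~\cite{DN} found the ground states of the Pauli operator, Klopp~\cite{Kl}
proved that the spectrum is absolutely continuous for a constant field and a
generic potential, and Danilov~\cite{D} studied potentials for which a Landau
level remains an eigenvalue. For flux one, Guillemin~\cite{G} recovered even
fields and potentials from a whole spectrum; see also~\cite{ER}. We know of no
earlier description of the complex Fermi curves for non-zero flux.

We now fix the notation. Let $\Gamma\subset\R^2$ be a lattice with basis
$\ell_1,\ell_2$ and cell area $|\Gamma|$, and let
$\Gd=\{b \mid b\cdot\Gamma\subset2\pi\Z\}$. Let $B$ and $V$ be smooth real
$\Gamma$-periodic functions with
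\[ \int_{\R^2/\Gamma}B\,dx=2\pi p,\qquad p\in\Z\setminus\{0\}. \]
We call $p$ the flux. (A rational flux becomes an integer on a sublattice.) Set
$B_0=2\pi p/|\Gamma|$, let $\varphi$ be the periodic solution of
$\Delta\varphi=B-B_0$ with mean zero, and define
\[ A=\tfrac12B_0(-x_2,x_1)+(-\partial_2\varphi,\partial_1\varphi),\qquad
H=(i\nabla+A)^2+V. \]
With $y^\perp=(y_2,-y_1)$, the magnetic translations
\[ (T_\gamma f)(x)=e^{iB_0\,x\cdot\gamma^\perp/2}f(x+\gamma),\qquad
\gamma\in\Gamma, \]
commute with $H$ and with each other. The lifted Fermi curve is
\[ \Fhat(B,V)=\{k\in\C^2\mid Hf=0 \text{ and }
T_{\ell_j}f=e^{ik\cdot\ell_j}f,\ j=1,2, \text{ for some smooth } f\neq0\}, \]
and the Fermi curve is $\Fhat(B,V)/\Gd$. Other energies are covered by adding a
constant to $V$. We keep the word ``curve'' when $\Fhat(B,V)$ is empty or all of
$\C^2$. For real $k$ the boundary conditions above make $H$ self-adjoint on a
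cell, with eigenvalues $E_1(k)\le E_2(k)\le\cdots$.

Let $\cE(\Gamma)$ be the real vector space of entire functions
\begin{equation}\label{class}
F(k)=\sum_{\gamma\in\Gamma}c_\gamma\,e^{-\pi|\gamma|^2/2|\Gamma|}\,
e^{ik\cdot\gamma},\qquad c_{-\gamma}=\overline{c_\gamma},\qquad
c_\gamma=O(|\gamma|^{-N})\text{ for every }N.
\end{equation}
This space depends on neither the field nor its flux. Theorems~\ref{t:growth}
and~\ref{t:inverse} below combine to give the following.

\medskip
\noindent{\bf Main result.} \emph{A subset of $\C^2$ is the lifted Fermi curve
of a smooth real $\Gamma$-periodic pair $(B,V)$ with non-zero integer flux if
and only if it is the zero set of a function in $\cE(\Gamma)$. Every such set
occurs with any prescribed $B$ of flux one, for instance the constant field.}
\medskip

There are three parts to the argument.
\begin{itemize}
\item We factor the magnetic Laplacian into a creation and an annihilation
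operator. The kernel of one factor and the cokernel of the other consist of
coherent states, centred at two points of phase space whose distance grows with
$\operatorname{Im}k$.
\item When this distance is large, the operator is invertible apart from these
states, whatever the size of $B$ and $V$. This reduces the curve to a
$p\times p$ determinant, which we extend to an entire function $D(k)$ and
estimate.
\item For $p=1$ the Fourier coefficients of $D$ are, to first order, those of a
weighted potential times a Gaussian. We invert the nonlinear map from $V$ to $D$
near the point where $D$ vanishes. This local step reaches every curve, because
$F$ and $tF$ have the same zeros.
\end{itemize}

Most of the work lies in the second part. Entire defining functions of finite
order are a standard tool of Floquet theory~\cite{Ku}. Here the linearized map
damps Fourier coefficients by a Gaussian, so to invert it we need the growth of
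$D$ without loss, down to the power of $|\operatorname{Im}k|$. That power turns
out to depend on the mean of the potential. The factorization comes
from~\cite{AC,DN}, the first-order formula is the familiar projection onto the
lowest Landau level~\cite{TKNN}, and the weighted norms are a continuous version
of Jaffard's~\cite{J}. Treating spectral data as a nonlinear Fourier transform
follows~\cite{PT}.

We do not decide which members of $\cE(\Gamma)$ occur for a fixed flux $p\ge2$.
Also, our potentials are given by convergent series, not by theta function
formulas as in~\cite{DKN}.

Sections~\ref{s:free} and~\ref{s:norms} prepare the free operator and the norms.
The theorems are stated in \S\ref{s:main}, and \S\ref{s:idea} explains the
reduction behind them. The determinant is built and estimated in \S\ref{s:inv}
to \S\ref{s:asymp}. The theorems are proved in \S\ref{s:growth} to
\S\ref{s:iso}, and one trace estimate is deferred to Appendix~\ref{s:trace}.

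\section{The free operator}\label{s:free}

Complex conjugation changes the sign of $B$ and replaces $k$ by $-\bar k$. This
operation and dilations of $\R^2$ respect the class of zero sets defined
by~\eqref{class}. So from now on
\[ p\ge1,\qquad B_0=2,\qquad |\Gamma|=\pi p. \]
We identify a real vector $x$ with the complex number $x_1+ix_2$, and write
$\jb{x}=1+|x|$. Constants may depend on $\Gamma$ and $B$.

Let $\cH$ be the space of locally square integrable $f$ with
$T_{\ell_1}f=T_{\ell_2}f=f$, with the $L^2$ norm on a cell. On $\cH$ consider
\[ a=\bar\partial+\tfrac12x,\qquad a^*=-\partial+\tfrac12\bar x,\qquad
[a,a^*]=1. \]
For $k=u+iv$ with $u,v\in\R^2$ set
\[ \alpha=-\tfrac i2(k_1+ik_2),\qquad \beta=-\tfrac i2(\bar k_1+i\bar k_2). \]
Then $(\alpha,\bar\beta)$ are complex linear coordinates on $\C^2$, and
$\alpha-\beta=v_1+iv_2$. A direct computation gives
$(i\nabla+A)^2=4(a+\bar\partial\varphi)^*(a+\bar\partial\varphi)+B$. Hence
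$e^{-ik\cdot x}He^{ik\cdot x}=4e^\varphi L(k)e^\varphi$, where
\begin{equation}\label{L}
L(k)=(a-\beta)^*\,h\,(a-\alpha)+W,\qquad h=e^{-2\varphi},\qquad
W=\tfrac14h\,(B+V).
\end{equation}
Thus $k\in\Fhat(B,V)$ exactly when $L(k)$ has a kernel in $\cH$. We regard $h$
as fixed and $W$ as the variable.

The kernel of $a$ consists of $e^{-|x|^2/2}$ times the theta functions of order
$p$; we identify it with $\C^p$. The operator $(a^*)^n/\sqrt{n!}$ maps it
unitarily onto $\ker(a^*a-n)$, and these eigenspaces span $\cH$. So $\cH$
carries $p$ copies of the harmonic oscillator. For $z\in\C$ let
$S_z=\exp(za^*-\bar za)$, a unitary operator with $S_zaS_z^*=a-z$. Its
restriction
\[ e_z=S_z|_{\ker a}=e^{-|z|^2/2}e^{za^*}|_{\ker a} \]
is an isometry of $\C^p$ onto $\ker(a-z)$. Put $\Pi_z=e_ze_z^*$. We use the
standard coherent state identities~\cite[Ch.~1]{Fo}
\begin{equation}\label{coh}
e_y^*e_z=e^{\bar yz-|y|^2/2-|z|^2/2}\,I,\qquad
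\frac1\pi\int_\C\Pi_z\,d^2z=I,
\end{equation}
and the fact that $S_ye_z$ is a unimodular multiple of $e_{y+z}$. For $b\in\Gd$
let $U_b$ be multiplication by $e^{ib\cdot x}$. Then
\begin{equation}\label{Ub}
U_b^*aU_b=a+\tfrac i2b,\qquad U_b^*S_zU_b=e^{-ib\cdot z}S_z .
\end{equation}

When $W=0$ we have $L(k)e_\alpha=0$ for all $k$. The free Fermi curve is
therefore all of $\C^2$, and there is no limiting curve to perturb from. We
perturb instead from a right inverse of $a-\alpha$, namely
\[ r=a^*(aa^*)^{-1},\qquad r_\alpha=S_\alpha rS_\alpha^*. \]
We write $\fS_q$ for the Schatten classes.

\begin{prop}[Properties of $r_\alpha$]\label{p:r}
\begin{itemize}
\item[\rm(a)] $(a-\alpha)r_\alpha=I$ and $r_\alpha(a-\alpha)=I-\Pi_\alpha$.
Moreover $\|r_\alpha\|=1$, and $r_\alpha\in\fS_q$ for $q>2$ with norm
independent of $\alpha$.
\item[\rm(b)] $\|e_y^*r_\alpha e_z\|\le C\jb{z-\alpha}^{-1}e^{-|y-z|^2/8}$.
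\item[\rm(c)] For $|\alpha-\alpha_0|<1$ the operator
$\tilde r_\alpha=\sum_{j\ge0}(\alpha-\alpha_0)^jr_{\alpha_0}^{j+1}$ satisfies
$r_\alpha=(I-\Pi_\alpha)\tilde r_\alpha$, and $\tilde r_\alpha-r_{\alpha_0}$ is
holomorphic in $\alpha$ with values in $\fS_{3/2}$.
\item[\rm(d)] $\|r_\alpha-r_{\alpha'}\|_{\fS_{3/2}}\le C\jb{\alpha-\alpha'}$.
\end{itemize}
\end{prop}

\begin{proof}
In (a) and (b) we may take $\alpha=0$. On the oscillator basis
$r|n\rangle=(n+1)^{-1/2}|n+1\rangle$, which gives (a), and also
\begin{equation}\label{rker}
e_y^*re_z=e^{-(|y|^2+|z|^2)/2}\,\frac{e^{\bar yz}-1}{z}\,I
=e^{-(|y|^2+|z|^2)/2}\,\bar y\int_0^1e^{s\bar yz}ds\;I.
\end{equation}
For $0\le s\le1$ we have
$e^{-(|y|^2+|z|^2)/2}|e^{s\bar yz}|\le e^{-|y-z|^2/4}$, since this holds at both
endpoints. Part (b) follows from the first expression if $|z|\ge1$, and from the
second, with $|y|\le\jb{y-z}$, if $|z|\le1$.

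Since $(a-\alpha)r_{\alpha_0}=I-(\alpha-\alpha_0)r_{\alpha_0}$, we have
$(a-\alpha)\tilde r_\alpha=I$. Applying $r_\alpha$ gives the identity in (c).
Holomorphy follows from $r_{\alpha_0}^2\in\fS_{3/2}$. Part (c) gives (d) for
$|\alpha-\alpha'|\le\frac12$, and the triangle inequality gives the rest.
\end{proof}

\section{The weighted norms}\label{s:norms}

Let $N\ge3$. For a periodic function $W=\sum_b\hat W(b)e^{ib\cdot x}$ and a
bounded operator $X$ on $\cH$ define
\[ |W|_N=\sup_{b\in\Gd}\jb{b}^N|\hat W(b)|,\qquad
[X]_N=\sup_{y,z\in\C}\jb{y-z}^N\|e_y^*Xe_z\|. \]
The complex-valued $W$ with $|W|_N<\infty$ form a Banach space $\cA_N$. Its
elements have absolutely summable Fourier coefficients, multiplication is
continuous on it, and $\bigcap_N\cA_N$ is the space of smooth functions.

\begin{prop}[Properties of the norms]\label{p:norm}
We have
\[ \|X\|\le C[X]_N,\qquad [XY]_N\le C_N[X]_N[Y]_N,\qquad [W]_N\le C_N|W|_N. \]
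\end{prop}

\begin{proof}
By~\eqref{coh}, $f\mapsto e_z^*f$ is an isometry into
$L^2(\C,d^2z/\pi;\C^p)$, so the first bound is Schur's test. For the second,
insert the resolution of the identity between $X$ and $Y$ and use
$\int\jb{y-w}^{-N}\jb{w-z}^{-N}d^2w\le C_N\jb{y-z}^{-N}$. By~\eqref{Ub}, $U_b$
maps $\ker(a-z)$ unitarily onto $\ker(a-z-ib/2)$. Hence
$\|e_y^*U_be_z\|=e^{-|y-z-ib/2|^2/2}$, and summing over $b$ gives the third
bound.
\end{proof}

Let $F=\sum_\gamma F_\gamma e^{ik\cdot\gamma}$ be entire and $\Gd$-periodic.
Averaging $F(u+iv)e^{-iu\cdot\gamma}$ over $u$ gives
\begin{equation}\label{coef}
e^{|\gamma|^2/2p}|F_\gamma|\le\sup_u\,e^{-p|v|^2/2}|F(u+iv)|
\qquad\text{at } v=-\gamma/p.
\end{equation}

\begin{prop}[The class $\cE(\Gamma)$]\label{p:class}
\begin{itemize}
\item[\rm(a)] An entire $\Gd$-periodic function $F$ that is real on $\R^2$ lies
in $\cE(\Gamma)$ if and only if $|F(k)|\le C_N\jb{v}^{-N}e^{p|v|^2/2}$ for every
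$N$.
\item[\rm(b)] Two non-zero elements of $\cE(\Gamma)$ with the same zero divisor
differ by a real constant factor.
\end{itemize}
\end{prop}

\begin{proof}
(a) One direction is~\eqref{coef}. For the other, \eqref{class} gives
$e^{-p|v|^2/2}|F(k)|\le\sum_\gamma|c_\gamma|e^{-|\gamma+pv|^2/2p}$.

(b) The quotient is $e^g$ with $g$ entire. Both functions have order at most
two. By Hadamard's theorem $g$ has degree at most two on every complex line not
contained in the divisor, so $g$ is a quadratic polynomial. Periodicity of $e^g$
forces $g=ik\cdot\gamma+\text{const}$ with $\gamma\in\Gamma$, and reality on
$\R^2$ forces $\gamma=0$.
\end{proof}

\section{Main results}\label{s:main}

In \S\ref{s:eqn} we attach to $(B,V)$ a regularized determinant $D(k;B,V)$.
Multiplicities on the Fermi curve are understood as those of the zeros of $D$.
The first theorem holds for every flux and for fields of every size.

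\begin{thm}[The growth condition]\label{t:growth}
Let $B$ and $V$ be smooth, real and $\Gamma$-periodic, with flux $p\ge1$. Then
$D(\,\cdot\,;B,V)$ belongs to $\cE(\Gamma)$, and its zero set is $\Fhat(B,V)$.
\end{thm}

The second theorem says that there is no other restriction. For
$\gamma=m\ell_1+n\ell_2$ put $\sigma_\gamma=(-1)^{mn}$.

\begin{thm}[The inverse problem]\label{t:inverse}
Let $B$ be any smooth real $\Gamma$-periodic field of flux one, and let
$F\in\cE(\Gamma)\setminus\{0\}$ be given by~\eqref{class}. There are $t_0>0$ and
smooth real periodic potentials $V_t$, $|t|<t_0$, such that:
\begin{itemize}
\item[\rm(i)] $D(k;B,V_t)=tF(k)$. In particular $\Fhat(B,V_t)=\{F=0\}$ for
$t\ne0$.
\item[\rm(ii)] The map $t\mapsto V_t\in\cA_3$ is real analytic, and
\[ V_t=-B+4t\,e^{2\varphi}\sum_{\gamma\in\Gamma}\sigma_\gamma c_\gamma\,
e^{2i\gamma^\perp\cdot x}+O(t^2). \]
\item[\rm(iii)] Every smooth real $V$ with $|V+B|_3$ small enough whose lifted
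Fermi curve is $\{F=0\}$, with multiplicities, is one of the $V_t$.
\item[\rm(iv)] For real $k$, the band function $E_1(k)$ of $(B,V_t)$ has the
sign of $tF(k)$, and $E_2(k)>0$.
\end{itemize}
\end{thm}

The remaining case $F=0$ of the main result is realized by $V=-B$. For constant
$B$, Theorem~\ref{t:inverse} concerns the Landau Hamiltonian with the weak
potential $V_t+B$, at the energy of the lowest Landau level. It applies to every
real trigonometric polynomial $F$. So the complex Fermi curve of any
self-adjoint tight-binding model of finite range is reproduced exactly. Taking
products gives any number of components.

\begin{cor}[Algebraic Fermi curves]\label{c:alg}
Fix $B$ of flux one. A compact connected Riemann surface is the compactified
normalization of an algebraic Fermi curve of $(B,V)$, for some smooth real $V$,
if and only if it has an antiholomorphic involution.
\end{cor}

\begin{cor}[Ground states]\label{c:ground}
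Fix $B$ of flux one, and let $Z\subset\R^2$ be the non-empty set of common zeros
of finitely many real $\Gd$-periodic trigonometric polynomials. There is a
smooth real $V$ for which $E_1$ attains its minimum exactly on $Z$.
\end{cor}

For zero flux the corresponding set is always finite modulo $\Gd$, by a theorem
of Filonov and Kachkovskiy~\cite{FK}. Our last theorem is a counterpart of (iii)
for large potentials.

\begin{thm}[The isospectral sets]\label{t:iso}
Fix $B$ of flux one. For every $C_0$ there is $\rho$ with the following
property. If $V$ and $V'$ are smooth and real, $|V|_4,|V'|_4\le C_0$,
\[ D(\,\cdot\,;B,V)=D(\,\cdot\,;B,V'),\qquad\text{and}\qquad
\hat V(b)=\hat V'(b)\ \text{ for }|b|\le\rho, \]
then $V=V'$.
\end{thm}

By Proposition~\ref{p:class}(b), the curve with its multiplicities fixes $D$ up
to one real constant. So on bounded sets of potentials a single Fermi curve and
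finitely many numbers determine $V$.

\section{Strategy outline}\label{s:idea}

Until \S\ref{s:growth}, $W$ is any complex-valued element of $\cA_3$. Let
$\cH^1$ be the domain of $a$, and view $L(k)$ as a map from $\cH^1$ to its
antidual. By Proposition~\ref{p:r}(a),
\[ J_\alpha=(r_\alpha,\,e_\alpha):\cH\oplus\C^p\longrightarrow\cH^1 \]
is an isomorphism. Put $\eta=h\oplus I$ and
\begin{equation}\label{cM}
\cM(k)=\eta^{-1}J_\beta^*L(k)J_\alpha=
\begin{pmatrix}I+K(k)&h^{-1}r_\beta^*We_\alpha\\
e_\beta^*Wr_\alpha&e_\beta^*We_\alpha\end{pmatrix},\qquad
K(k)=h^{-1}r_\beta^*Wr_\alpha .
\end{equation}
This is the identity plus a Hilbert--Schmidt operator. It fails to be invertible
exactly when $L(k)$ has a kernel. For smooth $W$ that kernel consists of smooth
functions, by ellipticity.

Define $G(k)=r_\alpha h^{-1}r_\beta^*$. The operators $K$ and $GW$ are products
of the same two factors in opposite orders, so they have the same non-zero
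eigenvalues with multiplicities. When $I+K$ is invertible, its Schur complement
in~\eqref{cM} is the $p\times p$ matrix
\begin{equation}\label{M}
M(k)=e_\beta^*\,W(I+GW)^{-1}e_\alpha,
\end{equation}
and the curve is given by $\det M(k)=0$.

The matrix~\eqref{M} is a matrix element between coherent states at distance
$|v|$, which is what $[\,\cdot\,]_N$ controls. It is not holomorphic in $k$,
because $r_\alpha$ is not holomorphic in $\alpha$. A suitably regularized
determinant of $\cM$, on the other hand, does not depend on the choice of right
inverse. We may therefore use $\tilde r_\alpha$ to prove holomorphy and
$r_\alpha$ to prove estimates.

\section{Invertibility of $I+K$}\label{s:inv}

The factor $r_\alpha$ is small away from $\alpha$, and $r_\beta^*$ is small away
from $\beta$. Their product is then small everywhere when $|v|$ is large.

\begin{prop}[Estimate of $G$]\label{p:G}
For $N\ge3$ we have $[G(k)]_N\le C_N\jb{v}^{-1}$. Also
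$\|G(k)\|_{\fS_2}\le C$.
\end{prop}

\begin{proof}
Since $h^{-1}$ is smooth, $[h^{-1}]_{N+1}<\infty$. By~\eqref{coh} and
Proposition~\ref{p:r}(b),
\[ \|e_y^*Ge_z\|\le C_N\iint
\frac{e^{-|y-w|^2/8}\,e^{-|w'-z|^2/8}}
{\jb{w-\alpha}\,\jb{w-w'}^{N+1}\,\jb{w'-\beta}}\,d^2w\,d^2w'. \]
Now use $\jb{v}\le\jb{w-\alpha}\jb{w-w'}\jb{w'-\beta}$ and integrate. The second
bound follows from $r\in\fS_4$.
\end{proof}

\begin{lem}[Invertibility of $I+K$]\label{l:inv}
For $N\ge3$ there is $\kappa_N$ such that, whenever
\begin{equation}\label{large}
\jb{v}\ge\kappa_N|W|_N,
\end{equation}
we have $\|GW\|\le\frac12$, the operator $I+K$ is invertible, and
\begin{equation}\label{Mbd}
\|M(k)\|\le C_N|W|_N\jb{v}^{-N}.
\end{equation}
If $W'$ also satisfies~\eqref{large}, the remainder
$R(k;W)=M(k)-e_\beta^*We_\alpha$ obeys
\begin{equation}\label{Rbd}
\|R(k;W)-R(k;W')\|\le C_N\big(|W|_N+|W'|_N\big)\,|W-W'|_N\,\jb{v}^{-N-1}.
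\end{equation}
\end{lem}

\begin{proof}
By Propositions~\ref{p:norm} and~\ref{p:G}, $\|GW\|\le\frac12$ for large
$\kappa_N$. So $I+GW$ and $I+K$ are invertible, and
$R=\sum_{j\ge1}(-1)^je_\beta^*W(GW)^je_\alpha$. Let
$m=\max(|W|_N,|W'|_N)$. Telescoping gives
\[ \big[W(GW)^j-W'(GW')^j\big]_N\le
(j+1)\,C_N|W-W'|_N\,\big(C_Nm/\jb{v}\big)^j. \]
Take $\kappa_N\ge2C_N$, sum over $j\ge1$, and evaluate at
$(y,z)=(\beta,\alpha)$. This proves~\eqref{Rbd}. The case $W'=0$, together with
$[W]_N\le C_N|W|_N$ and~\eqref{large}, gives~\eqref{Mbd}.
\end{proof}

\section{A global defining equation}\label{s:eqn}

The operator $K(k)$ need not be of trace class. The difference $K(k)-K(0)$ is,
by Proposition~\ref{p:r}(a),(d) and H\"older's inequality for $\fS_{3/2}$ and
$\fS_3$. Define the linear functionals of $W$
\[ \tau(k)=\tr\big(K(k)-K(0)\big),\qquad
\mu(W)=\frac1{|\Gamma|}\int_{\R^2/\Gamma}\frac Wh\,dx. \]
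The next estimate is proved in Appendix~\ref{s:trace}.

\begin{prop}[Estimate of $\tau$]\label{p:tau}
For all $k\in\C^2$ we have
$\big|\tau(k)+2p\,\mu(W)\log\jb{v}\big|\le C|W|_3$.
\end{prop}

Write $K_0=K(0)\oplus0$. For $X\in I+K_0+\fS_1$ set
\begin{equation}\label{Det}
\Det X=\det\big(Xe^{-K_0}\big)=\det\nolimits_2(X)\,e^{\tr(X-I-K_0)} .
\end{equation}
Here $\det$ is the Fredholm determinant and
$\det_2(I+Y)=\det((I+Y)e^{-Y})$; see~\cite[Ch.~3 and~9]{S}. The two expressions
agree for matrices, and hence in general by approximation. The first one shows
that $\Det X=0$ exactly when $X$ is not invertible, and that
\begin{equation}\label{mult}
\Det(PXQ)=\det P\,\Det X\,\det Q\qquad\text{for }P,Q\in I+\fS_1.
\end{equation}
By~\eqref{coh}, $e_\beta^*e_\alpha=\omega(k)I$, where
\[ \omega(k)=e^{\bar\beta\alpha-|\alpha|^2/2-|\beta|^2/2},\qquad
|\omega(k)|=e^{-|v|^2/2}. \]
We define
\[ D(k;W)=\omega(k)^{-p}\Det\cM(k), \]
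and write $D(k;B,V)$ when $W$ is given by~\eqref{L}.

\begin{lem}[Defining equation for the Fermi curve]\label{l:D}
The function $D$ is holomorphic on $\C^2\times\cA_3$ and $\Gd$-periodic in $k$.
It vanishes exactly when $L(k)$ has a kernel. It is real when $k$ and $W$ are
real.
\end{lem}

\begin{proof}
The statement on zeros follows from \S\ref{s:idea}.

{\tt Step 1 (holomorphy).} Near a given point replace $J_\alpha$ by the
holomorphic family
\[ \tilde J_\alpha=\big(\tilde r_\alpha,\ e^{|\alpha|^2/2}e_\alpha\big)
=J_\alpha\begin{pmatrix}I&0\\ e_\alpha^*\tilde r_\alpha&e^{|\alpha|^2/2}
\end{pmatrix}. \]
The last matrix is a finite rank perturbation of $I$ with determinant
$e^{p|\alpha|^2/2}$. Do the same for $\beta$, and put
$\tilde\cM=\eta^{-1}\tilde J_\beta^*L\tilde J_\alpha$. By~\eqref{mult},
\[ D=e^{-p\bar\beta\alpha}\Det\tilde\cM. \]
The operator $\tilde\cM$ has the form~\eqref{cM} with the new right inverses and
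coherent states. By Proposition~\ref{p:r}(c), $\tilde\cM e^{-K_0}-I$ is a
holomorphic function of $(\alpha,\bar\beta,W)$ with values in $\fS_1$. So $D$ is
holomorphic.

{\tt Step 2 (periodicity).} Adding $b\in\Gd$ to $k$ subtracts $ib/2$ from
$\alpha$ and $\beta$. By~\eqref{Ub},
\[ r_{\alpha-ib/2}=U_b^*r_\alpha U_b,\qquad
e_{\alpha-ib/2}=U_b^*e_\alpha Q_\alpha \]
for a unitary matrix $Q_\alpha$, and likewise for $\beta$. Thus
$K(k+b)=U_b^*K(k)U_b$, and so $\tau(k+b)=\tau(k)+\tau(b)$. In particular
$\tau(nb)=n\tau(b)$. Since $\tau$ is bounded on $\R^2$ by
Proposition~\ref{p:tau}, we get $\tau(b)=0$. The second expression
in~\eqref{Det} now shows that $\Det$ is invariant under conjugation by
$U_b\oplus I$. Finally,
\[ \cM(k+b)=(U_b^*\oplus Q_\beta^*)\,\cM(k)\,(U_b\oplus Q_\alpha),\qquad
\omega(k+b)I=\omega(k)Q_\beta^*Q_\alpha . \]
Both $\Det\cM$ and $\omega^p$ acquire the factor $\det(Q_\beta^*Q_\alpha)$, so
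$D(k+b)=D(k)$.

{\tt Step 3 (reality).} For real $k$ and $W$ we have $\alpha=\beta$ and
$\omega=1$, and conjugation by $\eta^{1/2}$ makes both $\cM$ and $K_0$
self-adjoint. So both factors on the right of~\eqref{Det} are real.
\end{proof}

\section{Asymptotics for the determinant}\label{s:asymp}

\begin{lem}[Asymptotics for $D$]\label{l:asymp}
If~\eqref{large} holds for some $N\ge3$, then
\begin{equation}\label{asymp}
D(k;W)=\omega(k)^{-p}\,\jb{v}^{-2p\mu(W)}\,e^{\lambda(k;W)}\det M(k).
\end{equation}
Here $\lambda(k;0)=0$ and, if $W'$ also satisfies~\eqref{large},
\begin{equation}\label{lam}
|\lambda(k;W)-\lambda(k;W')|\le C\big(1+|W|_3+|W'|_3\big)|W-W'|_3.
\end{equation}
\end{lem}

\begin{proof}
Block elimination writes $\cM$ as $(I+K)\oplus M$ multiplied on both sides by
unipotent finite rank perturbations of $I$. By~\eqref{Det} and~\eqref{mult},
\[ \Det\cM=\det\nolimits_2(I+K)\,e^{\tau(k)}\det M
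=\det\nolimits_2(I+GW)\,e^{\tau(k)}\det M. \]
This is~\eqref{asymp} with
\[ \lambda=\tau(k)+2p\mu(W)\log\jb{v}
+\sum_{j\ge2}\frac{(-1)^{j-1}}j\tr(GW)^j. \]
The first two terms are linear in $W$, and Proposition~\ref{p:tau} bounds their
sum. For the series use $\|GW\|,\|GW'\|\le\frac12$, which gives
\[ |\tr(GW)^j-\tr(GW')^j|\le j\,2^{2-j}\|G\|_{\fS_2}^2
\big(\|W\|_\infty+\|W'\|_\infty\big)\|W-W'\|_\infty.\qedhere \]
\end{proof}

For flux one the leading term of $M$ is explicit. In this case
$\gamma\mapsto2\gamma^\perp$ is a bijection of $\Gamma$ onto $\Gd$.

\begin{prop}[The linear term]\label{p:lin}
Let $p=1$ and $(\cT W)(k)=\omega(k)^{-1}e_\beta^*We_\alpha$. Then
\[ (\cT W)(k)=\sum_{\gamma\in\Gamma}\sigma_\gamma\hat W(2\gamma^\perp)\,
e^{-|\gamma|^2/2}e^{ik\cdot\gamma}. \]
Consequently,
\begin{equation}\label{recover}
|\hat W(2\gamma^\perp)|\le\sup\big\{|e_\beta^*We_\alpha|\ \big|\
\operatorname{Im}k=-\gamma\big\}.
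\end{equation}
\end{prop}

\begin{proof}
From the formulas for $a$ and $a^*$ we have
$(S_\gamma f)(x)=e^{ix\cdot\gamma^\perp}f(x-\gamma)$. So
$S_\gamma=U_{2\gamma^\perp}T_{-\gamma}$, and $T_{-\gamma}=\sigma_\gamma$ on
$\cH$. Normal ordering, $S_\gamma=e^{-|\gamma|^2/2}e^{\gamma a^*}e^{-\bar\gamma a}$,
gives
\[ e_\beta^*S_\gamma e_\alpha
=\omega\,e^{-|\gamma|^2/2}e^{\gamma\bar\beta-\bar\gamma\alpha}
=\omega\,e^{-|\gamma|^2/2}e^{ik\cdot\gamma}. \]
Sum over $\gamma$, and then apply~\eqref{coef}.
\end{proof}

For comparison, take $\hat W\equiv1$, which corresponds to a lattice of delta
functions. The series is then a product of a theta function of $\alpha$, a theta
function of $\bar\beta$ and an exponential. Its zero set is a translate of the
two families of lines that form the free Fermi curve for zero flux. That curve
thus has the same Gaussian as~\eqref{class}, but with $|c_\gamma|=1$.

\section{The growth condition}\label{s:growth}

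\begin{proof}[Proof of Theorem~\ref{t:growth}]
By Lemma~\ref{l:D}, $D$ is entire, periodic and real on $\R^2$, and its zero set
is $\Fhat(B,V)$. The function $W$ lies in every $\cA_N$. For each $N$,
condition~\eqref{large} holds once $|v|$ is large. There~\eqref{Mbd} and
Lemma~\ref{l:asymp} give
\[ |D(k)|\le C_{N,W}\,e^{p|v|^2/2}\jb{v}^{-pN-2p\mu(W)}. \]
For bounded $|v|$, the function $D$ is bounded by periodicity. As $N$ is
arbitrary, Proposition~\ref{p:class}(a) shows that $D\in\cE(\Gamma)$.
\end{proof}

\section{The inverse problem}\label{s:inverse}

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
{\tt Step 1 (the nonlinear transform).} Let $\mathcal U$ be the ball
$|W|_3<1/\kappa_3$ in $\cA_3$. On $\mathcal U$, condition~\eqref{large} holds
with $N=3$ for all $k$. Let $D_\gamma(W)$ be the Fourier coefficients of
$D(\,\cdot\,;W)$, and define $\Phi(W)$ by
\[ \widehat{\Phi(W)}(2\gamma^\perp)=
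\sigma_\gamma\,e^{|\gamma|^2/2}\jb{\gamma}^{2\mu(W)}D_\gamma(W). \]
By~\eqref{Mbd} and Lemma~\ref{l:asymp},
\[ e^{-|v|^2/2}\,\big|\jb{v}^{2\mu(W)}D(k;W)\big|\le C|W|_3\jb{v}^{-3}. \]
With~\eqref{coef} this gives $|\Phi(W)|_3\le C|W|_3$. Each Fourier coefficient
of $\Phi(W)$ is holomorphic in $W$, by Lemma~\ref{l:D}. Since $|\cdot|_3$ is a
weighted supremum norm, Cauchy's estimates apply to these coefficients
uniformly, and $\Phi:\mathcal U\to\cA_3$ is holomorphic.

For bounded $v$, \eqref{Rbd} and Lemma~\ref{l:asymp} give
$D=\cT W+O(|W|_3^2)$. By Proposition~\ref{p:lin}, $\Phi(0)=0$ and $\Phi'(0)=I$.
Also $\Phi$ maps real functions to real functions, by Lemma~\ref{l:D}.

{\tt Step 2 (existence).} For $s\in\C$ set
\[ \Psi(s)=\sum_\gamma\sigma_\gamma\jb{\gamma}^{2s}c_\gamma\,
e^{2i\gamma^\perp\cdot x}. \]
Because $c_\gamma$ decreases rapidly, $\Psi:\C\to\cA_3$ is entire, and it is
real for real $s$. The equation $D(\,\cdot\,;W)=tF$ is equivalent to
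\begin{equation}\label{ift}
\Phi(W)-t\,\Psi(\mu(W))=0.
\end{equation}
At $(W,t)=(0,0)$ the left side vanishes and its derivative in $W$ is the
identity. Apply the analytic implicit function theorem on the real subspace of
$\cA_3$. Near $(0,0)$ the solutions of~\eqref{ift} form one analytic curve
$W_t=t\Psi(0)+O(t^2)$. Put $V_t=4W_t/h-B$.

{\tt Step 3 (smoothness).} Fix $t$, and suppose that $W=W_t$ lies in $\cA_N$ for
some $N\ge3$. For large $|v|$, \eqref{asymp} gives
\[ M(k)=\omega(k)\,\jb{v}^{2\mu(W)}e^{-\lambda(k;W)}\,tF(k), \]
with $\lambda$ bounded. By Proposition~\ref{p:class}(a) this decays faster than
any power of $|v|$, uniformly in $u$. Then~\eqref{Rbd} with $W'=0$ yields
$e_\beta^*We_\alpha=M-R=O(\jb{v}^{-N-1})$. By~\eqref{recover},
$W\in\cA_{N+1}$. So $W_t$ is smooth by induction, with no further restriction on
$t$. This proves (i) and (ii).

{\tt Step 4 (uniqueness).} Let $V$ be as in (iii). By Theorem~\ref{t:growth} and
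Proposition~\ref{p:class}(b), $D=tF$ for some real $t$. Choose $\gamma$ with
$F_\gamma\ne0$. Then $t=D_\gamma(W)/F_\gamma$ is small when $|W|_3$ is small. So
$(W,t)$ is a solution of~\eqref{ift} near $(0,0)$, and $W=W_t$.

{\tt Step 5 (the real bands).} Let $k$ be real. By~\eqref{L}, the form of $H$ at
quasimomentum $k$ is congruent to $\eta\cM(k)$. Decrease $t_0$ so that
$\|W_t\|_\infty<\min h$. Then the upper left block $h+r_\alpha^*W_tr_\alpha$ is
positive definite, so the form is congruent to the direct sum of a positive
definite form and the number $M(k)$. Here $\lambda$ is real, because $\tau$ and
the eigenvalues of $K$ are real. By~\eqref{asymp}, $M(k)=e^{-\lambda}tF(k)$ has
the sign of $tF(k)$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:alg}]
The multipliers $z_j=e^{ik\cdot\ell_j}$ identify $\C^2/\Gd$ with $(\C^*)^2$.
Every Fermi curve is invariant under $k\mapsto\bar k$, which gives necessity.

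Conversely, let $X$ have an antiholomorphic involution, and let $\mathcal K$ be
the field of meromorphic functions that are real for it. Take a non-constant
$f\in\mathcal K$, put $f_1=f^2$, and let $g$ be a primitive element of
$\mathcal K$ over $\R(f_1)$. This extension has finitely many intermediate
fields, so two of the fields $\R(f_1,(g+c)^2)$, $c\in\R$, coincide. Such a field
contains $g$. Hence $\mathcal K=\R(f_1,f_2)$ with $f_2=(g+c)^2$, and both $f_j$
have even degree.

The functions $z_j=(f_j+i)/(f_j-i)$ map $X$ birationally onto an irreducible
curve $P(z_1,z_2)=0$ that is invariant under $z_j\mapsto1/\bar z_j$. The degrees
of $P$ in $z_1$ and $z_2$ are $m_1=\deg f_2$ and $m_2=\deg f_1$. By invariance,
$z_1^{m_1}z_2^{m_2}\overline{P(1/\bar z_1,1/\bar z_2)}$ is a unimodular multiple
of $P$, and after rescaling $P$ it equals $P$. As $m_1$ and $m_2$ are even,
$F=z_1^{-m_1/2}z_2^{-m_2/2}P$ is a real trigonometric polynomial. Apply
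Theorem~\ref{t:inverse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ground}]
Let $F$ be the sum of the squares of the given polynomials. If $F=0$ take
$V=-B$. Otherwise apply Theorem~\ref{t:inverse}(iv) with $t>0$.
\end{proof}

\section{The isospectral sets}\label{s:iso}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Constants here may depend on $C_0$, and primes refer to $V'$. Since
$\hat V(0)=\hat V'(0)$, we have $\mu(W)=\mu(W')$. For $|v|$ larger than a
constant, both $W$ and $W'$ satisfy~\eqref{large} with $N=3$ and with $N=4$.
There, \eqref{asymp} and $D=D'$ give
\[ M-M'=(e^{\lambda'-\lambda}-1)M'. \]
By~\eqref{lam}, and by~\eqref{Mbd} with $N=4$, this is at most
$C|W-W'|_3\jb{v}^{-4}$ in modulus. The same bound holds for $R-R'$,
by~\eqref{Rbd} with $N=3$, and hence for $e_\beta^*(W-W')e_\alpha$.
Now~\eqref{recover} gives
\[ |\hat W(b)-\hat W'(b)|\le C\jb{b}^{-4}|W-W'|_3 \]
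for large $b$. For bounded $b$ this inequality is trivial. Multiplication by
$h^{\pm1}$ is bounded on $\cA_3$ and $\cA_4$, so
\[ |V-V'|_4\le C|V-V'|_3\le\frac C{1+\rho}\,|V-V'|_4, \]
where the last step uses the vanishing of the coefficients with $|b|\le\rho$.
For $\rho\ge C$ this forces $V=V'$.
\end{proof}

\appendix
\section{Estimate of the trace: proof}\label{s:trace}

\begin{proof}[Proof of Proposition~\ref{p:tau}]
{\tt Step 1 (removing $h$).} Write
\[ K(k)-K(0)=h^{-1}(r_\beta-r)^*Wr_\alpha+h^{-1}r^*W(r_\alpha-r). \]
Cyclicity of the trace in each term gives $\tau(k)=\tr\big((G(k)-G(0))W\big)$.
For smooth periodic $f$ we have
$(a-\alpha)fr_\alpha=f+(\bar\partial f)r_\alpha$. Applying $r_\alpha$,
\[ fr_\alpha-r_\alpha f=r_\alpha(\bar\partial f)r_\alpha+\Pi_\alpha fr_\alpha, \]
which is bounded in $\fS_{3/2}$ uniformly in $\alpha$. Take $f=h^{-1}$ and put
$g_{\alpha,\beta}=r_\alpha r_\beta^*$. Then $G(k)-h^{-1}g_{\alpha,\beta}$ is
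uniformly bounded in $\fS_1$. With $X=g_{\alpha,\beta}-g_{0,0}\in\fS_1$ and
$q=W/h$ we obtain
\begin{equation}\label{tausum}
\tau(k)=\sum_{b\in\Gd}\hat q(b)\tr(XU_b)+O(|W|_3).
\end{equation}
Here $\hat q(0)=\mu(W)$ and $\sum_b|\hat q(b)|\le C|W|_3$.

{\tt Step 2 (the terms $b\neq0$).} Let $z=\pi b/|b|^2$, so that $|z|\le C$.
By~\eqref{Ub}, $S_z$ anticommutes with $U_b$. Therefore
\[ 2\tr(XU_b)=\tr\big((X-S_zXS_z^*)U_b\big). \]
Now
$X-S_zXS_z^*=(g_{\alpha,\beta}-g_{\alpha+z,\beta+z})-(g_{0,0}-g_{z,z})$ is
uniformly bounded in $\fS_1$, by Proposition~\ref{p:r}(a),(d). Hence
$|\tr(XU_b)|\le C$ for all $k$ and all $b\ne0$.

{\tt Step 3 (the term $b=0$).} Put
$\theta(\alpha,\beta)=\tr(g_{\alpha,\beta}-g_{0,0})$. Conjugation by $S_z$ and
by $e^{is\,a^*a}$, $s\in\R$, gives
\[ \theta(\alpha+z,\beta+z)=\theta(\alpha,\beta)+\theta(z,z),\qquad
\theta(e^{is}\alpha,e^{is}\beta)=\theta(\alpha,\beta). \]
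So $z\mapsto\theta(z,z)$ is both additive and even, and it vanishes. Thus
$\theta(\alpha,\beta)=\theta(\alpha-\beta,0)$, and $\theta(z,0)$ depends only on
$|z|$.

By Proposition~\ref{p:r}(c), $r_z-r$ is a smooth function of $z$ with values in
$\fS_{3/2}$. Since $\partial_{\bar z}\Pi_z=\Pi_z(a-z)$ and $\tilde r_z$ is a
holomorphic right inverse of $a-z$, the same proposition gives
$\partial_{\bar z}r_z=-\Pi_z$. Using~\eqref{rker},
\[ \partial_{\bar z}\,\theta(z,0)=-\tr(e_z^*r^*e_z)
=-p\,\frac{1-e^{-|z|^2}}{\bar z}. \]
The radial solution that vanishes at the origin yields
\[ \tr X=-p\int_0^{|v|^2}\frac{1-e^{-s}}s\,ds=-2p\log\jb{v}+O(1). \]
Inserting this and Step~2 into~\eqref{tausum} proves the proposition.
\end{proof}

\end{document}
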